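\documentclass[letterpaper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Wp}{W_{\mathrm{pure}}}
\DeclareMathOperator{\dv}{div}

\title{Optimal Mechanisms Without Transfers\\ and the Cost of Pure Options}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A designer allocates $N$ kinds of goods, without money, to agents with private values. For distributions with a regular density, \citet{tokarski} characterized when welfare is maximized by a menu of pure options, that is, by the competitive equilibrium with equal incomes. I characterize the optimality of every mechanism under every bounded distribution of values. I then determine exactly how much pure options can lose. The worst-case ratio of optimal welfare to their welfare is a Fibonacci number minus one: $2,4,7,12,20,\dots$ for $N=2,3,4,5,6,\dots$. It is a Fibonacci number when values are independent. With equal supplies, it is $N$ for exchangeable values, and for i.i.d.\ values it increases with $N$ to a constant of about $1.163$. With three or more goods, the unique optimal menu can contain a continuum of options.
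\end{abstract}

\section{Introduction}

A program that hands out housing or food cannot usually charge for it, and so cannot learn who needs it most from what applicants would pay. It can only observe which trade-offs they accept. The simplest design offers one \emph{pure option} for each good, a fixed quantity of that good and nothing else, with quantities set to clear the market. This is the competitive equilibrium with equal incomes (CEEI). The designer can also offer large mixed bundles, which waste some value but reward applicants who are flexible about what they receive.

\citet{tokarski} asks when pure options maximize utilitarian welfare among all incentive-compatible mechanisms. His main theorem answers this with a transport condition on a suitably preprocessed signed measure. The theorem concerns one candidate mechanism, and it requires relative values to have a positive density with square-integrable derivatives. When its condition fails and there are more than two goods, it does not say which mechanism is optimal or how much is at stake.

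This paper has three parts. The first extends the characterization to all mechanisms and all bounded distributions, including discrete ones (Theorem~\ref{thm:general}). Optimal welfare is the least value of the supply at a cost vector $c$ with the following property: if all values are moved slightly toward $c$, the resulting population can be regrouped so as to \emph{cover} the original one, good by good. When there is a density of bounded variation, a single covering plan certifies optimality and gives an exact formula for the loss of every feasible mechanism (Theorem~\ref{thm:density}). Tokarski's theorem follows as a special case, with his preprocessing and transport steps merged into one.

The second part finds the largest possible gap between the optimal mechanism and pure options (Theorem~\ref{thm:ratio}). The answer depends sharply on the environment:
\begin{center}
\begin{tabular}{llll}
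\hline
Values & Supplies & Worst-case ratio & $N=2,3,4,5,\dots$\\
\hline
arbitrary & arbitrary & Fibonacci number minus one & $2,4,7,12,\dots$\\
independent & arbitrary & Fibonacci number & $2,3,5,8,\dots$\\
exchangeable & equal & $N$ & $2,3,4,5,\dots$\\
i.i.d. & equal & $\rho_N$, defined in \eqref{eq:rho} & from $1.08$ up to $\approx1.163$\\
\hline
\end{tabular}
\end{center}
Every entry is exact, and none changes if values are required to have a smooth positive density. In a symmetric market with i.i.d.\ values, pure options therefore secure more than $85\%$ of optimal welfare, whatever the distribution and the number of goods. In an asymmetric market their share can be exponentially small, even with independent values.

The third part applies the first to the shape of optimal menus. With two goods, three options always suffice \citep[Theorem~2]{tokarski}. With three or more, I construct smooth distributions of relative values for which the unique optimal menu is a continuum (Proposition~\ref{prop:continuum}).

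Section~\ref{sec:lit} reviews earlier work, Section~\ref{sec:model} sets up the model, and Section~\ref{sec:examples} gives two examples. Sections~\ref{sec:optimal}--\ref{sec:three} contain the three sets of results, and Section~\ref{sec:discussion} discusses their implications and limits. Section~\ref{sec:proof} proves Theorem~\ref{thm:general}. The remaining proofs are in the appendix.

\section{Related literature}\label{sec:lit}

The closest paper is \citet{tokarski}. I take from it the model, the separation of absolute from relative values, and the signed measure in Section~\ref{sec:density}. He also suggests using duality to certify mechanisms other than pure options. Earlier work on cardinal welfare without money includes \citet{miralles}, who treats two symmetric goods, and \citet{ashlagi}, who study large markets. The CEEI goes back to \citet{varian} and \citet{hz}, and its convex-programming description to \citet{eg}.

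My duality results follow the approach to multidimensional screening of \citet{rc}, \citet{ddt} and \citet{km}; see \citet{zhong} for a recent formulation with flows. Theorem~\ref{thm:density} is a counterpart, without transfers, of the characterization in \citet{ddt}. The covering order is a version, with free disposal, of the orders of \citet{blackwell} and \citet{strassen}. Its analogue without disposal is characterized by \citet{cgk} and \citet{st}, and Lemma~\ref{lem:cover} is a minor variant of their results. Matrix-valued multipliers for convexity appear in \citet{lions} and \citet{clr}. The step that dispenses with a density is to compare the distribution of values with its contractions toward the cost vector, in place of integrating by parts. Ties are handled by tilting the menu, as one discounts prices to break ties in a seller's favor \citep[see][]{hr}.

Theorem~\ref{thm:ratio} belongs to the study of simple versus optimal mechanisms. In monopoly pricing, simple menus do well with independent values \citep{bilw} and can do arbitrarily badly with correlated ones \citep{hn}. Here independence alone gives little protection. The literature on money burning \citep{hartline,ezra} gives the designer a different instrument and mainly compares with first-best welfare. I know of no earlier sharp comparison of the CEEI with the best incentive-compatible mechanism. The alternating zero--one pattern in my lower bound resembles the one that makes Fibonacci numbers extremal for Hessenberg determinants \citep{ching}.

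Finally, \citet{ln} show that extreme mechanisms are abundant in linear screening problems with multidimensional types. Proposition~\ref{prop:continuum} is in that spirit. It shows that infinite menus survive the restrictions imposed by a utilitarian objective and aggregate supplies.

\section{Model}\label{sec:model}

There are $N\ge2$ kinds of goods, with supplies $s\gg0$, and a unit mass of agents. An agent's private value vector $V$ has distribution $F$ on a bounded subset of $\R^N_+$. I assume that $\Prob(V=0)=0$ and that $\Prob(V_i>0)>0$ for every $i$. This is the model of \citet[Section~3]{tokarski}, without the regularity that he goes on to impose. For a vector $z$, write $|z|=\sum_i z_i$.

A measurable allocation rule $x$, with values in $\R^N_+$, is incentive compatible if $v\cdot x(v)\ge v\cdot x(v')$ for all types $v,v'$. Such a rule is bounded, since $x_i(v')\le v\cdot x(v)/v_i$ for any fixed $v$ with $v_i>0$. It is thus a choice from a compact set, the closure of its range. Accordingly, a \textbf{mechanism} consists of a nonempty compact \textbf{menu} $K\subset\R^N_+$ and a Borel map $x:\R^N_+\to K$ with
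\[
v\cdot x(v)=U(v):=\max_{z\in K}v\cdot z\qquad\text{for all }v.
\]
Let $\mathcal U$ be the set of all such indirect utilities $U$. Sums and nonnegative multiples of mechanisms are mechanisms. Welfare and aggregate demand are
\[
W(x)=\E[V\cdot x(V)],\qquad D(x)=\E[x(V)].
\]
A mechanism is \textbf{feasible} if $D(x)\le s$. It is \textbf{optimal} if it is feasible and attains $\OPT$, the supremum of welfare over feasible mechanisms.

\begin{definition}
A \textbf{pure option mechanism} is a mechanism with $D(x)=s$ whose menu is the convex hull of $q_1e_1,\dots,q_Ne_N$ for some $q\gg0$.
\end{definition}

The convex hull serves only to split indifferent agents among their favorite options. The mechanism is the CEEI with unit budgets and prices $1/q_i$.

\begin{lemma}\label{lem:pure}
A pure option mechanism exists, and $q$ is unique. Its welfare $\Wp=\E[\max_iq_iV_i]$ is continuous in $F$ under weak convergence of distributions on a fixed bounded set.
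\end{lemma}

\section{Examples}\label{sec:examples}

The first example has no density, so the existing characterization does not apply to it.

\begin{example}\label{ex:atoms}
Let $N=2$ and $s=(\frac12,\frac12)$. A share $p\in(0,1)$ of agents is flexible, with values $(h,h)$. The rest are split equally between $(1,0)$ and $(0,1)$. Then $q=(1,1)$ and $\Wp=1-p+ph$. If $h>1$, the designer gains by adding the bundle $(\frac34,\frac34)$ and scaling the menu down to meet supply, since this moves goods to flexible agents. If $h\le1$, pure options are optimal, as Theorem~\ref{thm:general} will confirm.
\end{example}

One might expect bundling to multiply utility by at most $N$, the gain from receiving all the pure options at once. The second example shows that it can do more.

\begin{example}\label{ex:four}
Let $N=3$, and take supplies proportional to $(1,\varepsilon,\varepsilon^2+\varepsilon^3)$ and four types:
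\begin{center}
\begin{tabular}{lcccc}
\hline
Values & $(1,0,0)$ & $(1,1,0)$ & $(0,1,1)$ & $(1,0,1)$\\
Mass (same normalization) & $1$ & $\varepsilon$ & $\varepsilon^2$ & $\varepsilon^3$\\
Pure option & $e_1$ & $e_2$ & $e_3$ & $e_3$\\
Alternative bundle & $(1,0,0)$ & $(1,1,0)$ & $(0,2,1)$ & $(1,0,3)$\\
\hline
\end{tabular}
\end{center}
The alternative bundles are incentive compatible, and become feasible after scaling by $1-O(\varepsilon)$. Before scaling they give utilities $1,2,3,4$, while pure options give everyone $1$. Multiplying the last type's values by a large number makes the welfare ratio approach $4$.
\end{example}

The gains compound. A small group can be topped up cheaply with goods that mainly serve larger groups. Once it is well off, it can be kept away from a large quantity of its own good, which can then be offered to a still smaller group.

\section{Optimality of a mechanism}\label{sec:optimal}

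Call a vector of supply costs $c\in\R^N_+$ \textbf{valid} if $W(x)\le c\cdot D(x)$ for every mechanism $x$, feasible or not. The following is ordinary Lagrangian duality.

\begin{lemma}\label{lem:multiplier}
$\OPT=\min\{c\cdot s: c\text{ is valid}\}$, and every valid $c$ is strictly positive.
\end{lemma}

The task is to describe the valid vectors without reference to mechanisms. I use two kinds of objects.

\paragraph{Covering plans.} Let $\alpha$ and $\beta$ be finite nonnegative measures on a compact set $Z\subset\R^N_+$.

\begin{definition}
A \textbf{covering plan} of $\alpha$ by $\beta$ is a nonnegative measure $\pi$ on $Z\times Z$, with second marginal $\beta$, whose \textbf{surplus}
\[
m(A):=\int_{A\times Z}w\,d\pi(v,w)-\int_Av\,d\alpha(v)
\]
lies in $\R^N_+$ for every Borel set $A$. If such a plan exists, $\beta$ \textbf{covers} $\alpha$.
\end{definition}

A plan divides the population $\beta$ into groups, one for each type in $\alpha$. Each group's total value for every good must be at least that of the type it covers. Head counts need not match.

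\begin{lemma}\label{lem:cover}
$\beta$ covers $\alpha$ if and only if $\int U\,d\alpha\le\int U\,d\beta$ for every $U\in\mathcal U$. For any covering plan and any mechanism,
\begin{equation}\label{eq:identity}
\int U\,d\beta-\int U\,d\alpha=\int\bigl[U(w)-w\cdot x(v)\bigr]\,d\pi(v,w)+\int x\cdot dm .
\end{equation}
\end{lemma}

\paragraph{Local multipliers.} Let $\Gamma=\{\theta\in\R^N_+:|\theta|=1\}$ and $T=\{z\in\R^N:|z|=0\}$. Let $\mathcal S$ be the space of functions that are $C^2$ and positively homogeneous of degree one on some open cone containing $\R^N_+\setminus\{0\}$. For $\varphi\in\mathcal S$, write $\nabla^2_T\varphi$ for the restriction of its Hessian to $T$. A pair of \textbf{local multipliers} consists of two finite measures on $\Gamma$: a measure $\Sigma$ with values in the positive semidefinite forms on $T$, and a measure $m$ with values in $\R^N_+$. They price the local incentive constraints and the nonnegativity of allocations.

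\begin{theorem}\label{thm:general}
For every $F$ and every $c\in\R^N_+$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $c$ is valid.
\item For every $\varepsilon\in(0,1)$, the distribution of $(1-\varepsilon)V+\varepsilon c$ covers $F$.
\item There are local multipliers $(\Sigma,m)$ such that, for every $\varphi\in\mathcal S$,
\[
\E\bigl[(c-V)\cdot\nabla\varphi(V)\bigr]=\int_\Gamma\langle\nabla_T^2\varphi,d\Sigma\rangle+\int_\Gamma\nabla\varphi\cdot dm .
\]
\end{enumerate}
Consequently, $\OPT$ is the minimum of $c\cdot s$ over the vectors satisfying (ii), or equivalently (iii). A feasible mechanism $x$ is optimal if and only if $W(x)=c\cdot s$ for one of these vectors.
\end{theorem}

Condition (ii) involves only the distribution of values and its contractions toward $c$. To see why it matters, hold choices fixed and move values toward $c$. Average utility then changes at the rate $c\cdot D(x)-W(x)$. A covering plan shows that the move cannot lower average utility under any menu, because each group can take the bundle of the type that it covers. Condition (iii) replaces the family of plans by a single certificate, which exists however irregular $F$ is.

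In symmetric markets the relevant cost vector is explicit.

\begin{corollary}\label{cor:symmetric}
Let $F$ be exchangeable and supplies equal. The pure option mechanism is optimal if and only if (ii) holds for $c=\E[\max_iV_i]\,\one$.
\end{corollary}

\begin{proof}
The valid vectors form a convex, permutation-invariant set, so the minimum in Lemma~\ref{lem:multiplier} is attained at a multiple of $\one$. Since $q=Ns$, the stated $c$ is the only multiple with $c\cdot s=\Wp$.
\end{proof}

Return to Example~\ref{ex:atoms} with $h\le1$, so that $c=\bar c\,\one$ with $\bar c=1-p+ph$. After the contraction, each inflexible group falls short of covering itself by $\varepsilon(1-p)(1-\bar c)/2$ in its favorite good. The flexible group covers itself with $\varepsilon p(\bar c-h)$ to spare in each good. As $p(\bar c-h)=(1-p)(1-\bar c)$, assigning half of the spare agents to each inflexible group completes a covering plan.

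\subsection{Distributions with a density}\label{sec:density}

Let $\Theta=V/|V|$ be the vector of relative values, and let $\lambda(\Theta)=\E[\,|V|\mid\Theta]$. Call $F$ \textbf{regular} if $\Theta$ has a density $g$ on $\Gamma$ whose extension by zero to the hyperplane $\{|\theta|=1\}$ has bounded variation. This allows $g$ to jump and to vanish on open sets. It is implied by Tokarski's Assumption~1, which asks that $g$ be positive almost everywhere and have square-integrable first derivatives. For regular $F$, define the finite signed measure
\[
\mu_c:=(\lambda-|c|)\,g\,d\theta+\dv\bigl((c-|c|\theta)\,g\bigr)
\]
on $\Gamma$. The divergence is distributional and is taken in the hyperplane, so it includes a boundary term.

\begin{theorem}\label{thm:density}
Let $F$ be regular. Then $c\in\R^N_+$ is valid if and only if $\mu_c^-$ covers $\mu_c^+$. A feasible mechanism $x$ is optimal if and only if, for some $c\in\R^N_+$, there is a covering plan $\pi$ of $\mu_c^+$ by $\mu_c^-$, with surplus $m$, such that:
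\begin{enumerate}
\item supply is exhausted: $D(x)=s$;
\item for $\pi$-almost every $(\theta,\theta')$, the bundle $x(\theta)$ is an optimal choice for $\theta'$;
\item for every $j$, $x_j=0$ holds $m_j$-almost everywhere.
\end{enumerate}
Moreover, there is one pair $(c,\pi)$ for which every feasible mechanism satisfies
\begin{equation}\label{eq:loss}
\OPT-W(x)=c\cdot\bigl(s-D(x)\bigr)+\int\bigl[U(\theta')-\theta'\cdot x(\theta)\bigr]\,d\pi+\int x\cdot dm .
\end{equation}
\end{theorem}

The three terms in \eqref{eq:loss} are nonnegative. They measure unused supply, slack in the incentive constraints that should bind, and goods given to types who should not receive them.

For pure options, let $\Gamma_i$ be the set of relative values that choose $q_ie_i$, with ties going to the lowest index.

\begin{corollary}\label{cor:pure}
Suppose that $g$ has integrable first weak derivatives on $\Gamma$. The pure option mechanism is optimal if and only if $\mu_c^-$ covers $\mu_c^+$ for a solution $c\in\R^N_+$ of the $N$ linear equations
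\begin{equation}\label{eq:balance}
\int_{\Gamma_i}\theta_i\,d\mu_c=0,\qquad i=1,\dots,N.
\end{equation}
\end{corollary}

\begin{remark}\label{rem:recover}
Under Tokarski's Assumption~1, the unique solution of \eqref{eq:balance} is his vector of supply costs, and his rent measure equals $\theta_i\mu_c$ on $\Gamma_i$. His Theorem~1 says that pure options are optimal if and only if there are signed measures $\tilde\mu_i$ on the regions with two properties. The first, \emph{preprocessing}, is that $\int U\,d\mu_c\le\sum_i\int (U/\theta_i)\,d\tilde\mu_i$ for all continuous convex $U\ge0$ on $\Gamma$. The second, \emph{transport}, is that $\tilde\mu_i^-$ can be moved onto $\tilde\mu_i^+$ without raising any ratio $\theta_k/\theta_i$. Appendix~\ref{app:optimal} derives this from Corollary~\ref{cor:pure}. The derivation shows that preprocessing can always be done by replacing each group of a covering plan with its average type.
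\end{remark}

\section{The cost of pure options}\label{sec:cost}

The previous section determines when $\OPT/\Wp$ equals one. I now determine how large it can be. Let
\[
a_1=1,\qquad a_2=2,\qquad a_{k+1}=a_k+a_{k-1}
\]
be the Fibonacci numbers, and let
\begin{equation}\label{eq:rho}
\rho_N:=\max_{0<p\le1}\ \frac{Np}{\bigl[1-(1-p)^N\bigr]\bigl[Np+(1-p)^N\bigr]}.
\end{equation}

\begin{theorem}\label{thm:ratio}
For every $N\ge2$, the supremum of $\OPT/\Wp$ equals:
\begin{enumerate}[label=(\roman*)]
\item $a_{N+1}-1$ over all distributions and all supplies;
\item $a_N$ over independent values and all supplies;
\item $N$ over exchangeable values and equal supplies;
\item $\rho_N$ over i.i.d.\ values and equal supplies.
\end{enumerate}
Each supremum is unchanged if $F$ must have a strictly positive $C^1$ density on a cube $[0,B]^N$.
\end{theorem}

Such densities make $g$ Lipschitz and positive, so the bounds are also sharp under Tokarski's Assumption~1. For two goods, $\rho_2=27/25$, attained at $p=1/3$. In general, put $(1-p)^N=e^{-b}$. For fixed $b$, the fraction in \eqref{eq:rho} is increasing in $Np=N(1-e^{-b/N})$, which increases to $b$. Hence $\rho_N$ increases to
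\[
\max_{b>0}\frac{b}{(1-e^{-b})(b+e^{-b})}\approx1.163.
\]

The upper bound in (i) holds type by type, and I prove it here. Change the units of the goods so that $q=\one$; this preserves independence. Pure options then give type $v$ the utility $\max_jv_j$. Let $I$ be the good that an agent receives, drawn according to her shares if she is split among several. Then
\begin{equation}\label{eq:normal}
V_I=\max_jV_j,\qquad \Prob(I=j)=s_j,\qquad |s|=1.
\end{equation}

\begin{proposition}\label{prop:fib}
Let $q=\one$, and let $K$ be the menu of a feasible mechanism. The goods can be numbered so that, for every $z\in K$ and every $k$,
\[
z_k\le a_k\qquad\text{and}\qquad z_1+\dots+z_k\le a_{k+1}-1 .
\]
In particular, $U(v)\le(a_{N+1}-1)\max_jv_j$ for every $v$.
\end{proposition}

\begin{proof}
For any nonempty set $S$ of goods, feasibility gives
\[
\E\Bigl[\one_{\{I\in S\}}\sum_{j\in S}x_j(V)\Bigr]\le\sum_{j\in S}s_j=\Prob(I\in S).
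\]
So some nonzero type has a favorite good in $S$ and receives at most one unit in total of the goods in $S$. Apply this to the set of all goods, give the number $1$ to that favorite good, remove it, and repeat. After scaling each selected type, we obtain $w^k\in[0,1]^N$ with $w^k_k=1$, and an optimal choice $b^k\in K$ for $w^k$ with $\sum_{j\ge k}b^k_j\le1$. For every $z\in K$, therefore,
\begin{equation}\label{eq:key}
w^k\cdot z\le w^k\cdot b^k\le1+\sum_{j<k}w^k_jb^k_j .
\end{equation}
Let $Q_k=\max_{z\in K}z_k$ and $R_k=\max_{z\in K}(z_1+\dots+z_k)$, with $R_0=0$. Since $z_k\le w^k\cdot z$, inequality \eqref{eq:key} gives $Q_k\le1+R_{k-1}$. It also gives
\[
\sum_{j\le k}z_j\le w^k\cdot z+\sum_{j<k}(1-w^k_j)z_j\le1+\sum_{j<k}\bigl[w^k_jb^k_j+(1-w^k_j)z_j\bigr]\le1+\sum_{j<k}Q_j .
\]
Thus $R_k\le1+\sum_{j<k}Q_j$. As $1+\sum_{j<k}a_j=a_{k+1}-1$, induction yields $Q_k\le a_k$ and $R_k\le a_{k+1}-1$.
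\end{proof}

With finitely many agents, incentive compatibility in this model is envy-freeness. Proposition~\ref{prop:fib} thus also says that no envy-free division of $N$ divisible goods gives an agent with linear utility more than $a_{N+1}-1$ times her CEEI utility, however many agents there are.

The lower bounds in (i) and (ii) extend Example~\ref{ex:four}. The bounds in (ii) and (iv) compare the two mechanisms one value threshold at a time. In the i.i.d.\ case, the largest quantity of a good on the menu limits what agents with high values can receive. It is also a floor on the total consumption of agents whose values are all low. Balancing these two effects produces \eqref{eq:rho}. The details are in Appendix~\ref{app:cost}.

\section{Three or more kinds of goods}\label{sec:three}

The characterization in Section~\ref{sec:optimal} can certify mechanisms that look nothing like pure options. Consider the circular arc
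\[
A=\bigl\{z\in\R^2_+:(z_1+N)^2+(z_2+N)^2=(N+1)^2+N^2\bigr\},
\]
which joins $(1,0)$ to $(0,1)$. View its points as bundles of goods $1$ and $2$.

\begin{proposition}\label{prop:continuum}
Let $N\ge3$, and let $A_0$ be any closed subset of $A$ containing both endpoints. There are $F$ and $s$, with $g$ Lipschitz and strictly positive, such that every optimal mechanism coincides almost surely with the choice from the menu
\[
A_0\cup\{e_3,\dots,e_N\}.
\]
\end{proposition}

Each point of $A_0$ is the unique best choice of some type. The optimal menu can therefore have any finite size from $N$ upward, or be a continuum. In particular, the three-option theorem for two goods has no analogue for $N\ge3$. The distribution of relative values in the proof is the one generated by uniform values on a cube. Only the weights $\lambda$ and the supplies depend on $A_0$.

\section{Discussion}\label{sec:discussion}

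\paragraph{Implications for market design.} When goods are symmetric and values are i.i.d., no redesign of a pseudomarket can raise welfare by more than about $16\%$. Larger gains require dependence among values or asymmetry among goods. Gains above a factor of $N$ require asymmetry, and in my constructions they come from goods that serve markets of very different sizes. Those constructions also use extreme differences in need. They show what cannot be guaranteed, and should not be read as typical outcomes.

\paragraph{Future directions.} Theorems~\ref{thm:general} and~\ref{thm:density} are exact characterizations, but in a given application the certificate must still be found. Theorem~\ref{thm:ratio} leaves one natural case undetermined: for i.i.d.\ values with unequal supplies, it shows only that the worst-case ratio lies between $\rho_N$ and $a_N$. I also do not treat nonlinear utility or binding unit-demand constraints.

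\section{Proof of Theorem \ref{thm:general}}\label{sec:proof}

I first prove the two lemmas of Section~\ref{sec:optimal}, and then show (i)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Rightarrow$(i). The final assertions of the theorem then follow from Lemma~\ref{lem:multiplier}.

\paragraph{Proof of Lemma \ref{lem:multiplier}.} If $c$ is valid, then $\OPT\le c\cdot s$. Constant mechanisms also show that $c\ge\E[V]\gg0$. Now let $P(r)$ be optimal welfare at supplies $r\in\R^N_+$. This function is finite, nondecreasing, concave and positively homogeneous. It has a supergradient $c\ge0$ at the interior point $s$. Taking $r=0$ and $r=2s$ in $P(r)\le P(s)+c\cdot(r-s)$ gives $P(s)=c\cdot s$. Hence $W(x)\le P(D(x))\le c\cdot D(x)$ for every mechanism, and $c$ is valid. \qed

\paragraph{Proof of Lemma \ref{lem:cover}.} By the definition of surplus, $\int x\cdot dm=\int w\cdot x(v)\,d\pi-\int U\,d\alpha$. This gives \eqref{eq:identity}. Both terms on its right side are nonnegative, which proves necessity.

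For sufficiency, let $\mathcal B$ be the set of vector measures $A\mapsto\int_{A\times Z}w\,d\pi-m(A)$, where $\pi\ge0$ has second marginal $\beta$ and $m$ is any finite $\R^N_+$-valued measure. This set is convex. It is weak-$*$ closed, being the sum of a compact set and a closed cone. If $\beta$ does not cover $\alpha$, then $v\,d\alpha(v)\notin\mathcal B$, so there is a continuous $\xi:Z\to\R^N$ with
\[
\int\xi(v)\cdot v\,d\alpha>\sup_{\nu\in\mathcal B}\int\xi\cdot d\nu .
\]
The supremum is finite, so $\xi\ge0$. Let $U$ be the indirect utility from the menu $\xi(Z)$. The left side is at most $\int U\,d\alpha$. Taking $m=0$ and assigning each $w$, measurably, to a point $v$ that maximizes $w\cdot\xi(v)$ shows that the right side is at least $\int U\,d\beta$. Thus $\int U\,d\alpha>\int U\,d\beta$. \qed

\paragraph{From validity to local multipliers.} Let $Y$ be the Banach space of continuous maps from $\Gamma$ to pairs consisting of a symmetric form on $T$ and a vector in $\R^N$. Let $Y_+$ be the cone of maps whose form is everywhere positive semidefinite and whose vector is everywhere nonnegative. For $\varphi\in\mathcal S$, put
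\[
J\varphi=(\nabla_T^2\varphi,\nabla\varphi)|_\Gamma\in Y,\qquad \ell(J\varphi)=\E\bigl[(c-V)\cdot\nabla\varphi(V)\bigr].
\]
Since $\nabla\varphi$ is homogeneous of degree zero, $\ell$ is a well-defined linear functional on $J\mathcal S$.

Suppose $J\varphi\in Y_+$. Then $\varphi$ is convex on $\Gamma$, and hence on the orthant. By convexity and Euler's identity, $w\cdot\nabla\varphi(v)\le\varphi(w)=w\cdot\nabla\varphi(w)$ for nonzero $v,w\in\R^N_+$. So $x=\nabla\varphi$ is a mechanism with menu $\nabla\varphi(\Gamma)$, and (i) gives $\ell(J\varphi)\ge0$.

The function $\varphi_0(v)=\|v\|_2+|v|$ has gradient at least $\one$. The kernel of its Hessian at $\theta$ is $\R\theta$, which meets $T$ only at zero. Hence $J\varphi_0$ is interior to $Y_+$. Krein's extension theorem states that a functional that is positive on a subspace containing an interior point of the cone extends to a continuous positive functional on the whole space. The Riesz representation of the extension of $\ell$ is the pair $(\Sigma,m)$ required by (iii).

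\paragraph{From local multipliers to covering.} Take $z^1,\dots,z^n\gg0$ and $p\ge2$, and let $\varphi(v)=\bigl(\sum_k(z^k\cdot v)^p\bigr)^{1/p}$. This function belongs to $\mathcal S$ and is convex and increasing. By convexity and (iii),
\[
\E\bigl[\varphi\bigl((1-\varepsilon)V+\varepsilon c\bigr)\bigr]-\E[\varphi(V)]\ge\varepsilon\,\E\bigl[(c-V)\cdot\nabla\varphi(V)\bigr]\ge0 .
\]
Every $U\in\mathcal U$ is a limit of such functions, uniformly on bounded subsets of the orthant: approximate its menu by a finite set of positive vectors, and take $p$ large. So $\E[U((1-\varepsilon)V+\varepsilon c)]\ge\E[U(V)]$, and Lemma~\ref{lem:cover} gives (ii).

\paragraph{From covering to validity.} For a menu $K$ with utility $U$, let
\[
C_K(v)=\max\{c\cdot z:z\in K,\ v\cdot z=U(v)\}
\]
be the cost of the most expensive optimal choice. By Danskin's theorem, the derivative of $U$ at $v$ in the direction $c-v$ is $C_K(v)-U(v)$. By (ii) and Lemma~\ref{lem:cover}, the corresponding difference quotients have nonnegative mean. They are bounded, so
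\begin{equation}\label{eq:expensive}
\E[U(V)]\le\E[C_K(V)]\qquad\text{for every menu }K .
\end{equation}

It remains to replace $C_K(v)$ by $c\cdot x(v)$ for an arbitrary mechanism $(K,x)$. By adding $\delta\one$ to every bundle and letting $\delta\downarrow0$ at the end, we may assume that $U(v)>0$ for $v\ne0$. For small $\eta>0$, consider the tilted menu
\[
K_\eta=\{(1-\eta\,c\cdot z)\,z:z\in K\},
\]
with utility $U_\eta$. If $(1-\eta\,c\cdot z)z$ is an optimal choice for $v\neq0$, then
\[
(1-\eta\,c\cdot z)\,U(v)\ge(1-\eta\,c\cdot z)\,v\cdot z\ge\bigl(1-\eta\,c\cdot x(v)\bigr)\,U(v),
\]
so $c\cdot z\le c\cdot x(v)$. Therefore $C_{K_\eta}(v)\le c\cdot x(v)$. Applying \eqref{eq:expensive} to $K_\eta$ gives $\E[U_\eta(V)]\le c\cdot D(x)$. Letting $\eta\downarrow0$ gives $W(x)\le c\cdot D(x)$, which is (i). \qed

\appendix

\section{Omitted proofs from Sections \ref{sec:model} and \ref{sec:optimal}}\label{app:optimal}

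\subsection{Proof of Lemma \ref{lem:pure}}

This is the Eisenberg--Gale argument used in \citet[Fact~1]{tokarski}, with subgradients in place of gradients. Write $q_j=e^{y_j}$ and
\[
\Psi(y)=\E\bigl[\max_j(y_j+\log\Theta_j)\bigr]+\sum_js_je^{-y_j}.
\]
This function is finite and strictly convex. The integrand is at least $\min_jy_j-\log N$, so $\Psi\to\infty$ when $\min_jy_j\to-\infty$. If $y$ stays bounded below and $y_i\to\infty$, then $\Psi\to\infty$ because $\Prob(\Theta_i>0)>0$. So $\Psi$ has a unique minimizer.

Subdifferentiation commutes with the expectation \citep[Theorem~1]{strassen}. The subgradients of $\Psi$ are therefore the vectors $(\E[\kappa_j(V)]-s_j/q_j)_j$, where $\kappa(v)$ is a measurable probability vector supported on the maximizers of $q_jv_j$. Zero is a subgradient exactly when some tie-breaking rule clears the market. This proves existence and uniqueness.

If $F_n\to F$ weakly, then the laws of $\Theta$ converge, since $F(\{0\})=0$. The integrand is continuous on $\Gamma$, so $\Psi_n\to\Psi$ pointwise. By convexity the minimizers converge, and hence so does $\Wp$. \qed

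\subsection{Proof of Theorem \ref{thm:density}}

Fix a mechanism. Its utility $U$ is Lipschitz and homogeneous, and $x(v)$ is a subgradient of $U$ at $v$. Since $\Theta$ has a density, almost surely
\[
x(V)=\nabla U(\Theta)=\nabla_TU(\Theta)+\bigl(U(\Theta)-\Theta\cdot\nabla_TU(\Theta)\bigr)\one,
\]
where $\nabla_T$ is the gradient along the hyperplane. Hence $c\cdot x(V)=(c-|c|\Theta)\cdot\nabla_TU(\Theta)+|c|\,U(\Theta)$. The field $(c-|c|\theta)g$ is tangent to the hyperplane and has bounded variation and compact support. Integrating by parts, which is justified by mollifying $U$, gives
\begin{equation}\label{eq:parts}
W(x)-c\cdot D(x)=\int_\Gamma U\,d\mu_c .
\end{equation}
The first assertion now follows from Lemma~\ref{lem:cover}.

For any valid $c$ and any covering plan of $\mu_c^+$ by $\mu_c^-$, equations \eqref{eq:identity} and \eqref{eq:parts} show that $c\cdot s-W(x)$ equals the right side of \eqref{eq:loss}. Under conditions 1--3 this is zero, so $x$ is optimal. Conversely, take $c$ attaining the minimum in Lemma~\ref{lem:multiplier}, and any covering plan for it. Then \eqref{eq:loss} holds for every feasible $x$. If $x$ is optimal, its three nonnegative terms vanish. As $c\gg0$, this gives conditions 1--3. \qed

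\subsection{Proof of Corollary \ref{cor:pure}}

Let $U_q(\theta)=\max_jq_j\theta_j$. If $c$ solves \eqref{eq:balance}, then $\int U_q\,d\mu_c=0$, so $\Wp=c\cdot s$ by \eqref{eq:parts}. If also $\mu_c^-$ covers $\mu_c^+$, then $c$ is valid and pure options are optimal.

Conversely, if they are optimal, there is a valid $c$ with $c\cdot s=\Wp$. Then $q'\mapsto\int U_{q'}\,d\mu_c$ attains its maximum, zero, at $q$. Under the assumption on $g$, the measure $\mu_c$ is absolutely continuous with respect to the sum of volume on $\Gamma$ and surface measure on $\partial\Gamma$. Ties are null for both. We may thus differentiate under the integral, which gives \eqref{eq:balance}. \qed

\subsection{Proof of the claim in Remark \ref{rem:recover}}

Suppose that the measures $\tilde\mu_i$ exist. For $U\in\mathcal U$, the function $U/\theta_i$ is nondecreasing in the ratios $\theta_k/\theta_i$. Transport therefore gives $\int(U/\theta_i)\,d\tilde\mu_i\le0$, and preprocessing gives $\int U\,d\mu_c\le0$. Lemma~\ref{lem:cover} and Corollary~\ref{cor:pure} show that pure options are optimal.

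Conversely, suppose that they are optimal, and let $\pi$ be the plan from Corollary~\ref{cor:pure}. Since $\int U_q\,d\mu_c=0$, identity \eqref{eq:identity} gives conditions 2 and 3 of Theorem~\ref{thm:density}. So $\pi$ connects only types in the same region, and
\[
\int_{A\times\Gamma}\theta'_i\,d\pi=\int_A\theta_i\,d\mu_c^+\qquad\text{for }A\subseteq\Gamma_i.
\]
As $\theta_i'>0$ on $\Gamma_i$, the measure $A\mapsto\int_{A\times\Gamma}\theta'\,d\pi$ has a density $b$ with respect to $\mu_c^+$. It satisfies $b(\theta)\ge\theta$, and $b_i(\theta)=\theta_i$ on $\Gamma_i$. The average type $\hat\theta=b(\theta)/|b(\theta)|$ thus lies in $\Gamma_i$, and its ratios are at least those of $\theta$.

Let $\tau_i$ be $\theta_i\mu_c^+$ restricted to $\Gamma_i$, let $\hat\tau_i$ be its image under $\theta\mapsto\hat\theta$, and set $\tilde\mu_i=\tau_i-\hat\tau_i$. By construction, $\hat\tau_i$ can be moved onto $\tau_i$ without raising any ratio. By Strassen's theorem this property depends only on the difference of the two measures, so transport holds. Finally, extend a continuous convex $U\ge0$ homogeneously. Jensen's inequality gives $\int U(b)\,d\mu_c^+\le\int U\,d\mu_c^-$, and so
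\[
\sum_i\int\frac U{\theta_i}\,d\tilde\mu_i=\int\bigl[U(\theta)-U(b(\theta))\bigr]\,d\mu_c^+\ge\int U\,d\mu_c .
\]
This is preprocessing. \qed

\section{Omitted proofs from Section \ref{sec:cost}}\label{app:cost}

\subsection{Upper bounds in Theorem \ref{thm:ratio}}

Part (i) follows from Proposition~\ref{prop:fib}. For the other parts, keep the normalization \eqref{eq:normal}, fix a feasible mechanism, and let $Q_j=\max_{z\in K}z_j$. For $t\ge0$, define
\[
p_j(t)=\Prob(V_j>t),\qquad P(t)=\Prob(\max_jV_j>t),\qquad Y(t)=\sum_j\E\bigl[x_j(V)\one_{\{V_j>t\}}\bigr].
\]
Then $W(x)=\int_0^\infty Y(t)\,dt$ and $\Wp=\int_0^\infty P(t)\,dt$. Also $Y\le1$ and $Y\le\sum_jQ_jp_j$. I suppress $t$ below.

\paragraph{Independent values.} It suffices to show that $Y\le a_NP$. This is clear if $P\ge1/a_N$. Otherwise $a_N(1-P)>a_N-1\ge a_{N-1}$. Number the goods as in Proposition~\ref{prop:fib}. The event $\{V_N>t\}$ and, for $j<N$, the events that only $V_j$ exceeds $t$ are disjoint. By independence, $P\ge p_N+(1-P)\sum_{j<N}p_j$. Thus
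\[
a_NP\ge a_Np_N+a_{N-1}\sum_{j<N}p_j\ge\sum_jQ_jp_j\ge Y .
\]

\paragraph{Exchangeable values.} Uniqueness makes the original $q_j$ equal, so the normalization preserves exchangeability. We may draw $I$ uniformly from the agent's favorite goods. Let $\bar Q=\frac1N\sum_jQ_j$. Since $V_I\,|x(V)|\ge U(V)\ge V_IQ_I$, every agent has
\begin{equation}\label{eq:floor}
|x(V)|\ge Q_I .
\end{equation}
Taking expectations gives $\bar Q\le1$. Hence $U(v)\le\sum_jQ_jv_j\le N\max_jv_j$.

\paragraph{I.i.d.\ values.} Write $p$ for the common value of the $p_j$, and assume $p>0$, since otherwise $Y=0$. We have $Y\le Np\,\bar Q$. Nothing consumed by agents with $\max_jV_j\le t$ is counted in $Y$. By \eqref{eq:floor} and symmetry,
\[
1\ge\E\,|x(V)|\ge Y+\E\bigl[Q_I\one_{\{\max_jV_j\le t\}}\bigr]=Y+(1-p)^N\bar Q\ge Y\Bigl(1+\frac{(1-p)^N}{Np}\Bigr).
\]
As $P=1-(1-p)^N$, this gives $Y\le\rho_NP$. \qed

\subsection{Lower bounds in Theorem \ref{thm:ratio}}

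The next lemma allows the constructions to use finitely many types.

\begin{lemma}\label{lem:smooth}
Let $(F,s)$ belong to one of the four classes in Theorem~\ref{thm:ratio}. Let $K$ be a finite menu with utility $U$, and suppose that
\[
d_j:=\E\bigl[\max\{z_j:z\in K,\ V\cdot z=U(V)\}\bigr]>0\qquad\text{for every }j.
\]
Then the supremum of $\OPT/\Wp$ over members of that class with a strictly positive $C^1$ density on a cube is at least
\[
\min_j\frac{s_j}{d_j}\cdot\frac{\E[U(V)]}{\Wp}.
\]
\end{lemma}

\begin{proof}
Take such distributions $F_n$, on a fixed cube, converging weakly to $F$. In classes (ii) and (iv), approximate the marginals; in class (iii), average over permutations. The integrand defining $d_j$ is bounded and upper semicontinuous, so demand for good $j$ under $F_n$ is at most $d_j+o(1)$. Scaling $K$ by $\min_j(s_j/d_j)-o(1)$ makes it feasible. Both $\E[U(V)]$ and, by Lemma~\ref{lem:pure}, $\Wp$ converge.
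\end{proof}

Below, $\gamma<1$ is close to one, and $\tau\in(0,1)$ is small given $\gamma$.

\paragraph{The menu for (i) and (ii).} Set $z^0=0$ and, for $1\le k\le N$,
\[
z^k=a_ke_k+a_{k-2}e_{k-2}+\cdots,\qquad b^k=e_k+z^{k-1},\qquad w^k=e_k+e_{k-1}+e_{k-3}+e_{k-5}+\cdots,
\]
where the sums run over positive indices. The identity $a_k=1+a_{k-1}+a_{k-3}+\cdots$ gives
\[
|z^k|=a_{k+1}-1,\qquad |b^k|=w^k\cdot b^k=w^k\cdot z^k=a_k .
\]
For each $k$, the menu offers the two options $\gamma^{2k-1}b^k$ and $\gamma^{2k}z^k$, which I say have \emph{index} $k$. They contain only goods $1,\dots,k$. The menu has two properties.

\begin{enumerate}[label=(\alph*)]
\item \emph{If $w\in\R^N_+\setminus\{0\}$ is supported on $\{1,\dots,k\}$, then every optimal option for $w$ has index at most $k$.} Indeed, for $l>k$, restricting $b^l$ or $z^l$ to the first $k$ goods leaves $z^k$ or $z^{k-1}$. That bundle is either zero or is offered with a larger power-of-$\gamma$ factor, and the utility of $w$ is positive.
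\item \emph{The unique optimal option for $w^k$ is $\gamma^{2k-1}b^k$.} Indeed, it gives utility $\gamma^{2k-1}a_k$, and the other option of index $k$ gives $\gamma^{2k}a_k$. Options of lower index contain at most $a_k-1$ units in total, so they are worse when $\gamma$ is close to one.
\end{enumerate}

\paragraph{The population for (i) and (ii).} Let $V_j=\tau^{L_j}$, with independent levels $L_j$. Set $L_N=N$. For $j<N$, let $L_j$ take values in
\[
\{j\}\cup\{l:j<l\le N+1,\ l-j\text{ odd}\},
\]
with $\Prob(L_j=l)$ proportional to $\varepsilon^l$. Let $s_k$ be the probability that $k$ is the largest index maximizing $V_j$. By construction, $q=\one$ clears the market.

Suppose $\min_jL_j=k$. Then $V/\tau^k=w+O(\tau)$, where $w$ is the indicator vector of $\{j:L_j=k\}$. It is supported on $\{1,\dots,k\}$ because $L_j\ge j$. There are finitely many such vectors and finitely many options. So, for small $\tau$, every optimal option for $V$ is optimal for $w$.

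Let $P_k=\Prob(\min_jL_j\ge k)>0$. Conditional on this event the levels remain independent, and with probability $1-O(\varepsilon)$ each takes its smallest possible value. That value is $j$ for $j\ge k$. For $j<k$, it is $k$ if $k-j$ is odd, and $k+1$ otherwise. In that case $\min_jL_j=k$ and $w=w^k$. Hence $s_k\ge(1-O(\varepsilon))P_k$.

By (a), only agents with $\min_jL_j\ge k$ take any of good $k$. By (b), a share $1-O(\varepsilon)$ of them take at most one unit. The others take at most $a_k$ units. Therefore
\[
d_k\le(1+O(\varepsilon))P_k\le(1+O(\varepsilon))s_k,
\]
with constants depending only on $N$.

Now add agents of high need. For (i), replace $V$ by $\delta^{-2}\one$ with probability $\delta$. For (ii), replace only $V_N$ by $\delta^{-2}$ with probability $\delta$, which preserves independence. Define $s$ by the same rule as before, so that $q=\one$ still clears the market. Then $s$ and $d$ change by $O(\delta)$, and $\Wp\le\delta^{-1}+1$. The option $\gamma^{2N}z^N$ shows that
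\[
\E[U(V)]\ge\gamma^{2N}(a_{N+1}-1)\,\delta^{-1}\ \text{ in (i)},\qquad \E[U(V)]\ge\gamma^{2N}a_N\,\delta^{-1}\ \text{ in (ii)}.
\]
Apply Lemma~\ref{lem:smooth}, and let $\delta\to0$, then $\varepsilon\to0$, then $\gamma\to1$.

\paragraph{Exchangeable values.} Take $s=\one/N$. Let $V=e_j$ with probability $(1-\delta)/N$ for each $j$, and $V=\delta^{-2}\one$ with probability $\delta$. Offer $e_1,\dots,e_N$ and $\gamma\one$. Then $d_j\le1/N+\delta$, $\E[U(V)]\ge\gamma N/\delta$, and $\Wp\le\delta^{-1}+1$. Apply Lemma~\ref{lem:smooth}, and let $\delta\to0$ and then $\gamma\to1$.

\paragraph{I.i.d.\ values.} Take $s=\one/N$, and let $p$ attain \eqref{eq:rho}. Let $V_j=\tau^{L_j}$, where the $L_j$ are i.i.d., equal to $0$ with probability $p$, and otherwise uniform on $\{1,\dots,n\}$. For each nonempty set $S$ of goods, offer $\gamma^{\#S}\one_S$.

Let $S^*$ be the agent's set of favorite goods. For $\gamma$ close to one, $\gamma^{\#S}\,\#(S\cap S^*)$ is uniquely maximized at $S=S^*$. So, for small $\tau$, this is her unique choice. The expectation of $\#S^*$ over the event that some level is zero is $Np$. On the complementary event, ties have probability $O(1/n)$. Consequently,
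\[
Nd_j\le Np+(1-p)^N+O(1/n),\qquad \E[U(V)]\ge\gamma^NNp,\qquad \Wp\le1-(1-p)^N+\tau .
\]
Apply Lemma~\ref{lem:smooth}, and let $n\to\infty$, then $\tau\to0$, then $\gamma\to1$. The limit is $\rho_N$. \qed

\section{Omitted proof from Section \ref{sec:three}}

\subsection{Proof of Proposition \ref{prop:continuum}}

Put $\bar r=N/(N+1)$, and define
\[
\phi(v)=\max_{z\in A_0}(z_1v_1+z_2v_2),\qquad U^*(v)=\max\{\phi(v),v_3,\dots,v_N\}.
\]
Let $x^*$ be a choice from the proposed menu. The normal to $A$ at $(1,0)$ is $(N+1,N)$. So $(1,0)$ is a best point of $A$ when $v_2\le\bar rv_1$, and the only one when the inequality is strict. The symmetric statement holds for $(0,1)$.

\paragraph{Who receives each good.} On the surface $S=\{r\in[0,1]^N:\max_jr_j=1\}$, define the nonempty closed sets
\[
S_1=\{\phi=U^*,\ r_1\ge\bar rr_2\},\qquad S_2=\{\phi=U^*,\ r_2\ge\bar rr_1\},\qquad S_j=\{r_j=U^*\}\ \ (j\ge3).
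\]
Then $x^*_j=0$ outside $S_j$. Moreover, $r_j\ge\bar r$ on $S_j$. For $j\ge3$ this holds because $U^*\ge1$ on $S$. On $S_1$, monotonicity gives $1\le\phi(r)\le\phi(r_1,r_1/\bar r)=r_1/\bar r$, and $S_2$ is symmetric.

\paragraph{The distribution.} For small $\delta>0$, let
\[
\psi_j(r)=\min\{1,r_j/\bar r\}\,\bigl(1-\delta\operatorname{dist}(r,S_j)\bigr),
\]
and extend $\psi$ to the orthant homogeneously of degree zero. Then $\psi_j=1$ on $S_j$, $\psi_j<1$ on the rest of $S$, and $\psi_j=0$ where $r_j=0$. Let $R$ be uniform on $S$. On the face $\{r_i=1\}$, define, almost everywhere,
\[
\omega(r)=N\psi_i(r)-\dv\psi(r),
\]
with the divergence taken in $\R^N$. At $\delta=0$ we have $\omega\ge N-(N-1)/\bar r=1/N$. The terms involving $\delta$ are uniformly $O(\delta)$, so $\omega$ is bounded and positive for small $\delta$. Set $V=\omega(R)R$ and $s=D(x^*)\gg0$. The relative values are distributed as for uniform values on the cube. Thus $g$ is proportional to $(\max_j\theta_j)^{-N}$, which is Lipschitz and positive.

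\paragraph{The certificate.} For any mechanism, apply the divergence theorem to the Lipschitz field $U\psi$ on $[0,1]^N$. The faces $\{v_j=0\}$ contribute nothing. The divergence $\psi\cdot\nabla U+U\dv\psi$ is homogeneous of degree zero, so its integral over the cube is its expectation at $R$. This gives $\E[\psi(R)\cdot\nabla U(R)]=\E[\omega(R)U(R)]=W(x)$. As $x(V)=\nabla U(R)$ almost surely,
\[
\one\cdot D(x)-W(x)=\sum_j\E\bigl[(1-\psi_j(R))\,\partial_jU(R)\bigr]\ge0,
\]
with equality for $x^*$. So $c=\one$ is valid, with a certificate as in Theorem~\ref{thm:general}(iii) in which $\Sigma=0$, and $x^*$ is optimal.

\paragraph{Uniqueness.} By the last display, any optimal mechanism has $D(x)=s$, and $\partial_jU=0$ almost everywhere outside the cone over $S_j$. Work in the open orthant. For $j\ge3$, the set on which $v_j$ is the unique largest term in $U^*$ is an open convex cone. All partial derivatives of $U$ other than the $j$th vanish there, so $U=q_jv_j$ on it for some constant $q_j$. On the set $\{\phi>\max_{j\ge3}v_j\}$, we have $U(v)=U(v_1,v_2,0,\dots,0)$.

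The point $v_1e_1+v_2e_2+\phi(v)e_j$ lies in the closure of both sets. Continuity gives $U(v_1,v_2,0,\dots,0)=q_j\phi(v)$ for every $j\ge3$. Hence the $q_j$ are equal, and $U$ is a multiple of $U^*$. Since $D(x)=s$, the multiple is one, and $x=x^*$ almost surely. \qed

\end{document}
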